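\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\Gbar}{\overline{G}}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Co-edge-regular graphs with two $\lambda$-values\\ and bounded smallest eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A regular graph is co-edge-regular if all pairs of distinct non-adjacent vertices have equally many common neighbors. Its $\lambda$-values are the numbers of common neighbors of adjacent pairs. Recently O classified the large co-edge-regular graphs with two $\lambda$-values and smallest eigenvalue at least $-t$, assuming that they have exactly four distinct eigenvalues and satisfy a density condition. We remove both assumptions. Every large such graph is a clique extension of a Steiner graph or a Latin square graph, a grid, the block graph of a resolvable Steiner $2$-design with its parallel classes turned into cliques, or the complement of an amply regular graph of valency at most $(t-1)^2/4+1$. Outside the last family, having four distinct eigenvalues is therefore a consequence of the other hypotheses. With three $\lambda$-values the number of eigenvalues is unbounded. With no restriction on the number of $\lambda$-values, we also classify the large co-edge-regular point graphs of partial linear spaces whose lines have size linear in the valency.
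\end{abstract}

\section{Introduction}

We follow Brouwer and Haemers~\cite{BH} for spectral terminology, and Brouwer and Van Maldeghem~\cite{BvM} for strongly regular graphs.

A connected non-complete $k$-regular graph $G$ on $n$ vertices is \emph{co-edge-regular} with parameters $(n,k,\mu)$ when $|N(u)\cap N(v)|=\mu$ for all distinct non-adjacent $u$ and $v$. Its \emph{$\lambda$-values} are the numbers $\lambda(u,v)=|N(u)\cap N(v)|$, where $uv$ is an edge. Having one $\lambda$-value means being strongly regular. The graphs with two $\lambda$-values are those of level~$2$ in~\cite{GK}, and their complements are the quasi-strongly regular graphs of grade~$2$ of Goldberg~\cite{Go}.

By the theorem of Sims and Neumaier~\cite{N}, a large connected strongly regular graph with bounded smallest eigenvalue is a Steiner graph, a Latin square graph, or complete multipartite. Tan, Koolen and Xia~\cite{TKX} conjectured a similar classification of co-edge-regular graphs with four distinct eigenvalues. Counterexamples were found by Ge and Koolen~\cite{GK} and by van Dam, Ge and Koolen~\cite{vDGK}. One family in~\cite{GK}, based on work of Haemers and Tonchev~\cite{HT}, has two $\lambda$-values. It is obtained from the block graph of a resolvable Steiner $2$-design by turning each class of a resolution into a clique. We call these graphs \emph{resolved Steiner graphs}.

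Answering a question of Ge and Koolen, O~\cite{O} proved that there are no other large counterexamples with two $\lambda$-values. More precisely, suppose that $G$ has two $\lambda$-values, smallest eigenvalue at least $-t$, exactly four distinct eigenvalues, and $k<n-2-(t-1)^2/4$, and that $n$ is large in terms of $t$. Then $G$ is a clique extension of a strongly regular graph, a grid, or a resolved Steiner graph. The assumption of four eigenvalues is the starting point of that proof, since it supplies a $3$-class association scheme (see also van Dam~\cite{vD}).

In this paper, we drop the assumptions on the number of eigenvalues and on the density. What remains are the hypotheses of Sims and Neumaier, with two $\lambda$-values in place of one.

\begin{thm}\label{thm:main}
Let $t\ge2$ be an integer. There is $n_t$ such that every co-edge-regular graph with at least $n_t$ vertices, exactly two $\lambda$-values, and smallest eigenvalue at least $-t$ is one of the following:
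\begin{enumerate}
\item[(I)] the $b$-clique extension, with $b\ge2$, of a Steiner graph or a Latin square graph;
\item[(II)] a $p\times q$ grid with $p\ne q$;
\item[(III)] a resolved Steiner graph;
\item[(IV)] the complement of an amply regular graph of valency at most $(t-1)^2/4+1$.
\end{enumerate}
\end{thm}

In particular, the spectral hypothesis of~\cite{O} follows from its other hypotheses.

\begin{cor}\label{cor:four}
A graph as in Theorem~\ref{thm:main} with $k<n-2-(t-1)^2/4$ has exactly four distinct eigenvalues.
\end{cor}

With three $\lambda$-values there can be more than $n/2$ distinct eigenvalues, already for $t=3$ (see Section~\ref{sec:remark}). Nevertheless, the main step of our proof allows any number of $\lambda$-values.

\begin{thm}\label{thm:geom}
For every $\varepsilon>0$ there is $k_\varepsilon$ such that the following holds. If a co-edge-regular graph $G$ of valency $k\ge k_\varepsilon$ is the point graph of a partial linear space whose lines have at least $\varepsilon k$ points, then $G$ is a Steiner graph, a Latin square graph, a grid, or a resolved Steiner graph.
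\end{thm}

\begin{cor}\label{cor:ratio}
For every integer $t\ge2$ there is $c_t$ such that the conclusion of Theorem~\ref{thm:geom} holds for every co-edge-regular graph with $n\ge c_t$, $k<n-2-(t-1)^2/4$ and smallest eigenvalue at least $-t$ whose largest and smallest $\lambda$-values satisfy $\lambda_{\max}\le2\lambda_{\min}-c_t$.
\end{cor}

Since no association scheme is available, we work with the matrix of intersection sizes of the large cliques. Co-edge-regularity forces this matrix to be close to one of bounded rank, so almost all large cliques fall into boundedly many types. When the cliques typically share at most one vertex, we determine the possible patterns of types by moment inequalities. Local arguments then deal with the exceptional cliques, and with the edges that lie in no large clique or in several.

Section~\ref{sec:def} contains the definitions and three lemmas. Theorem~\ref{thm:geom} and Corollary~\ref{cor:ratio} are proved in Section~\ref{sec:geom}, and Theorem~\ref{thm:main} and Corollary~\ref{cor:four} in Section~\ref{sec:main}. Section~\ref{sec:remark} discusses sharpness.

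\section{Definitions and Tools}\label{sec:def}

We write $A$ for the adjacency matrix of $G$, $\Gbar$ for its complement, $J$ for an all-ones matrix, $\chi_X$ for the characteristic vector of $X$, and $\|\cdot\|_F$ for the Frobenius norm.

In a \emph{partial linear space}, two distinct points lie on at most one line, and they are adjacent in the \emph{point graph} when they lie on one. A \emph{Steiner graph} is the block graph of a $2$-$(m,K,1)$ design. A \emph{Latin square graph} is the point graph of a net, and the \emph{$p\times q$ grid} is the Cartesian product of $K_p$ and $K_q$. The \emph{$b$-clique extension} of a graph $H$ is the graph with adjacency matrix $(A_H+I)\otimes J_b-I$. A regular graph, not necessarily connected, is \emph{amply regular} if the number of common neighbors is constant on pairs at distance $1$ and constant on pairs at distance $2$.

We need two results from the literature.

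\begin{thm}[Neumaier~{\cite[Theorem 5.1]{N}}]\label{thm:N}
Let $m\ge2$ be an integer. Apart from Steiner graphs, Latin square graphs and complete multipartite graphs, only finitely many strongly regular graphs have smallest eigenvalue $-m$.
\end{thm}

\begin{thm}[Yang and Koolen~{\cite[Theorem 7.1]{YK}}; see also~\cite{KGYY}]\label{thm:YK}
For every $t\ge2$ there is $M(t)$ such that a co-edge-regular graph with smallest eigenvalue at least $-t$ has $\mu\le M(t)$ or $n-k-1\le(t-1)^2/4+1$.
\end{thm}

The first lemma is a claw argument in the style of Bose and Laskar~\cite{BL}. Its proof uses the decomposition of a neighborhood from~\cite[Lemma 3.2]{O}.

\begin{lem}\label{lem:cliques}
Let $G$ be co-edge-regular with smallest eigenvalue at least $-t$. Call a maximal clique \emph{large} if it has more than $2t^4\mu$ vertices. Then the following hold, with implied constants depending only on $t$ and $\mu$.
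\begin{enumerate}
\item[(i)] A vertex outside a maximal clique has at most $\mu$ neighbors in it. In particular, two maximal cliques share at most $\mu$ vertices.
\item[(ii)] Every vertex lies in at most $t^2$ large cliques.
\item[(iii)] For every edge $uv$, we have $k=\sum_{Q\ni u}|Q|+O(1)$ and $\lambda(u,v)=\sum_{Q\ni u,v}|Q|+O(1)$, where $Q$ runs over large cliques.
\item[(iv)] The order of every large clique differs by $O(1)$ from a $\lambda$-value.
\end{enumerate}
\end{lem}

\begin{proof}
A vertex $u$ outside a maximal clique $Q$ has a non-neighbor $v\in Q$, and $N(u)\cap Q\subseteq N(u)\cap N(v)$. This gives (i).

Let $w_1,\dots,w_\ell$ form a maximum coclique in $N(u)$. Interlacing with $K_{1,\ell}$ gives $\ell\le t^2$. At most $t^4\mu$ vertices are adjacent to two of the $w_i$. The other vertices of $N(u)$ split into sets $D_i$, consisting of $w_i$ and its neighbors among them, and each $D_i$ is a clique because $\ell$ is maximum. Extend $D_i\cup\{u\}$ to a maximal clique $Q_i$. By (i), any other maximal clique through $u$ has at most $t^2\mu+t^4\mu$ vertices. So the large cliques through $u$ are among the $Q_i$, and they cover all but $O(1)$ vertices of $N(u)$. Together with (i), this gives (ii) and (iii). For (iv), fix $u\in Q$, choose $v\in Q$ in no other large clique through $u$, and apply (iii).
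\end{proof}

Our proofs deal with sequences, and we pass to subsequences freely. The symbols $O$, $o$ and $\Theta$ refer to the sequence, and are uniform in the vertices and cliques involved. \emph{Almost all} means all but a proportion $o(1)$. The argument with minors in the next lemma is of a kind familiar from testing the rank of a matrix; compare~\cite{KS}.

\begin{lem}\label{lem:rank}
Consider a sequence of symmetric $m\times m$ integer matrices $W$ with bounded entries and $m\to\infty$. Suppose that $\|W-W'\|_F=o(m)$ for matrices $W'$ of bounded rank. Then, along a subsequence, there are a fixed finite set $\Omega$ of \emph{types}, a fixed symmetric matrix $Y$ indexed by $\Omega$, and an assignment of types to almost all indices, with the following properties. The proportion of each type has a positive limit, and $W_{LM}=Y_{ij}$ for almost all pairs with $L$ of type $i$ and $M$ of type $j$.
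\end{lem}

\begin{proof}
Let $d$ bound the rank of $W'$. The squared singular values of $W$ have sum $O(m^2)$, and those after the $d$ largest have sum $o(m^2)$. So their elementary symmetric function of degree $d+1$ is $o(m^{2d+2})$. By the Cauchy--Binet formula, this is the sum of the squares of the minors of order $d+1$. These minors are integers, so almost all of them vanish.

After decreasing $d$ and passing to a subsequence, we may also assume that the proportion of non-zero minors of order $d$ is bounded away from $0$ (the empty minor is $1$). By averaging, there is a non-singular submatrix $W_{RC}$ of order $d$ such that almost all its extensions by a row $L$ and a column $M$ are singular. For these pairs, $W_{LM}=W_{LC}W_{RC}^{-1}W_{RM}$. Let the type of $L$ be the restriction of its row to $R\cup C$. There are boundedly many possible types and matrices $W_{RC}$. Pass to a subsequence on which these data are fixed and the proportions converge, and discard the types whose proportion tends to $0$.
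\end{proof}

The third lemma classifies the limit objects that will arise. In the application, $m_ik$ is about the number of lines of type $i$, $h_ik$ is about their size, $\nu k^2$ is about $n$, and $\tau_i$ counts the lines of type $i$ through a random point.

\begin{lem}\label{lem:pattern}
Let $Y$ be a symmetric $0/1$ matrix indexed by a finite set $\Omega$ of types, and let $\nu$ and $m_i,h_i$ $(i\in\Omega)$ be positive reals; we call $h_i$ the \emph{size} of $i$. Let $\tau$ be a random vector of non-negative integers, indexed by $\Omega$, with constant sum $r\ge2$. Its possible values are called \emph{profiles}, and are viewed as multisets with $r$ members. Suppose that, for some $\mu$, all types $i,j$ and all profiles $\tau',\tau''$,
\begin{align}
\nu\,\E\tau_i&=m_ih_i,&\nu\,\E[\tau_i(\tau_j-\delta_{ij})]&=m_im_jY_{ij},\label{eq:T1}\\
\textstyle\sum_i\tau'_ih_i&=1,&\tau'^{\top}Y\tau''&=\mu.\label{eq:T2}
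\end{align}
Then $s=r^2-\mu$ lies in $\{0,1,r\}$, and there are disjoint sets $\Omega_1,\dots,\Omega_s\subseteq\Omega$ such that $Y_{ij}=0$ exactly when $i$ and $j$ lie in the same $\Omega_l$. Every profile has exactly one member in each $\Omega_l$. If the sizes are not all equal, then every profile has exactly one member of the smallest size.
\end{lem}

\begin{proof}
Put $q=r-1$ and $Z=J-Y$, so that $\tau'^{\top}Z\tau''=s$ for all profiles. Call $i$ \emph{parallel} if $Z_{ii}=1$. By \eqref{eq:T1}, every type occurs in a profile, $qh_i=\sum_jm_jY_{ij}$, and $Y_{ij}=1$ exactly when some profile has two different members of types $i$ and $j$. Taking $\tau'=\tau''$, we see that every profile has exactly $s$ parallel members. A non-parallel type occurs twice in some profile, so $s=r$ or $s\le r-2$.

If $s=0$, then $Z=0$. If $s=1$, then $Z_{ij}=1$ for all parallel $i$ and $j$. This already accounts for $\tau'^{\top}Z\tau''=1$, so all other entries of $Z$ vanish. In both cases the statement on sizes follows from $qh_i=\sum_jm_jY_{ij}$. Assume from now on that $s\ge2$.

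For a type $i$, write $h=h_i$, $p=Z_{ii}$, $a=(Y\tau)_i\in\{0,\dots,r\}$ and $\alpha=\E a$. Let $\beta$ be the vector with entries $\beta_j=m_jY_{ij}/h$, and let $\mathbf e_i$ be the $i$th unit vector. By \eqref{eq:T1}, $\beta=\E[\tau_i(\tau-\mathbf e_i)]/\E\tau_i$ is a convex combination of the vectors $\tau'-\mathbf e_i$ with $\tau'$ a profile containing $i$. Hence $\sum_j\beta_j=q$, $\sum_j\beta_jh_j=1-h$ and $\beta^{\top}Z\beta=s-p$. Using \eqref{eq:T1} again, we get
\begin{equation}\label{eq:mom}
\nu\alpha=h(1-h),\qquad\nu\,\E[a(a-1)]=h^2\beta^{\top}Y\beta=h^2(q^2-s+p).
\end{equation}
The values of $\alpha$ over the members of any profile $\tau'$ sum to $\mu$. So $\sigma=\sum_j\tau'_jh_j^2$ equals $1-\nu\mu$, and does not depend on $\tau'$. We have $\sigma\ge1/r$, with equality exactly when all sizes are $1/r$. Since $a(a-1)\le qa$ and $s-p\le q$, \eqref{eq:mom} gives
\begin{equation}\label{eq:upper}
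h\le\frac q{q^2+q-s+p}\le\frac1q.
\end{equation}

Let $g=(\sigma-h^2)/(1-h)$. In any profile containing $i$, this is the average size of the other $q$ members, weighted by size. By the Cauchy--Schwarz inequality, $qg+h\ge1$, with equality exactly when those $q$ sizes are equal. From $(1-h)(1+h-g)=\nu\mu$ we get $\alpha(1+h-g)=\mu h$. Since $q^2-s=\mu-2r+1$, \eqref{eq:mom} yields
\[
(1-h)\Var(a)/\alpha=(1-h)(1-\alpha)+h(q^2-s+p)=1-(2r-p)h+\alpha(2h-g),
\]
which we rewrite as
\begin{equation}\label{eq:var}
(g-2h)(r-p-\alpha)=(1-h)\Var(a)/\alpha+(qg+h-1)+(1-p)(g-h).
\end{equation}

Call $i$ \emph{small} if $g\ge2h$. No profile has two small members. Indeed, \eqref{eq:upper} gives $g\le1/q$, so small types have size at most $1/(2q)$. Two small members of one profile would then both have $g<1/q$, and hence size less than $1/(2q)$. By \eqref{eq:upper}, the sizes in that profile would sum to less than $1$.

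\begin{claim}\label{cl:sr}
We have $s=r$.
\end{claim}

\begin{proof}
Otherwise $2\le s\le q-1$, so $q\ge3$. Consider a non-parallel type. It occurs twice in a profile, so it is not small. The last two terms of \eqref{eq:var} sum to $rg-1$, so $rg\le1$, and the inequality is strict if $\alpha<r$. If all sizes were $1/r$, we would have $rg=1$ and $\alpha=\mu/r<r$. Hence $\sigma>1/r$. Also $h\le q/(q^2+1)$ by \eqref{eq:upper}, so $rg\le1$ gives
\[
0<\sigma-\frac1r\le h\Bigl(h-\frac1r\Bigr)\le\frac{q(q-1)}{r(q^2+1)^2}.
\]
On the other hand, a small type of size $h$ gives
\[
\sigma\ge\max\Bigl\{2h-h^2,\ h^2+\frac{(1-h)^2}q\Bigr\}\ge\frac{4q+1}{(2q+1)^2}=\frac1r+\frac q{r(2q+1)^2},
\]
where we use the first expression for $h\ge1/(2q+1)$ and the second otherwise. These two bounds on $\sigma$ are incompatible, because
\[
(q^2+1)^2-(q-1)(2q+1)^2=(q-2)(q^3-2q^2-2q-1)>0.
\]
So no type is small.

Now let $i$ have the smallest size. Then $h<g<2h$. We have
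\begin{equation}\label{eq:sos}
0\le\sum_jm_j(h_j-h)\Bigl(Y_{ij}-\frac{hh_j}\nu\Bigr)^2=h\bigl[(g-h)(q-\alpha)-(qg+h-1)\bigr],
\end{equation}
since the three sums obtained by expanding the square are $h(1-rh)$, $-2h\alpha(g-h)$ and $h\alpha(g-h)$. Hence $\alpha\le q$. So the left side of \eqref{eq:var} is at most $0$, while each term on the right is at least $0$. It follows that $p=1$, $\alpha=q$ and $qg+h=1$. The sum in \eqref{eq:sos} then vanishes, so every size other than $h$ equals $h'=\nu/h$. A profile containing $i$ has $q$ members of size $h'$, and by \eqref{eq:T2} so does every profile.

Let $j$ be non-parallel. It occurs twice in a profile, so it has size $h'$. Put $\rho=h'/h$, $a'=(Y\tau)_j$ and $\alpha'=\E a'$. By \eqref{eq:mom}, $\alpha'=1+(q-1)\rho$ and $\E[a'(a'-1)]=\rho(q^2-s)$. The latter is at least $\alpha'(\alpha'-1)$, so $q^2-s\ge(q-1)\alpha'$. But $q+q\alpha'=\mu$, and therefore
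\[
(q-1)\alpha'=q^2-1-(s-1)(q-1)/q>q^2-s,
\]
a contradiction.
\end{proof}

\begin{claim}\label{cl:net}
For every type, $a=q$ with probability $1$. If $r\ge3$, then all sizes are equal.
\end{claim}

\begin{proof}
Now $p=1$ and $\mu=rq$. Write $\sigma-1/r=rqe^2$ with $e\ge0$, so that $\nu=1/r^2-e^2$. Since $a$ is an integer, \eqref{eq:mom} gives
\[
0\le\nu\,\E[(a-q)(a-r)]=rq\bigl((h-1/r)^2-e^2\bigr).
\]
Thus $|h-1/r|\ge e$ for every type. If $e=0$ or $q=1$, then equality holds and $\alpha=h(1-h)/\nu=q$. So $a$ takes values in $\{q,r\}$ and has mean $q$, as required.

Suppose that $e>0$ and $q\ge2$. A type with $h<1/r$ has $h\le1/r-e$, so
\[
\alpha=\frac{h(1-h)}\nu\le\frac{q/r+e}{1/r+e}<q,
\]
and it is small by \eqref{eq:var}. Hence every profile has exactly one member of size less than $1/r$. The other $q$ members have size at least $1/r+e$, so this member has size at most $1/r-qe$. The squared deviations from $1/r$ sum to $rqe^2=qe^2+q^2e^2$, so equality holds throughout. Thus there are just two sizes, $h=1/r-qe$ and $h'=1/r+e$.

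Let $i$ have size $h$, and put $\gamma=hh'/\nu=\alpha/q<1$. Write $\E\tau=x+y$, with $x$ supported on the types of size $h$ and $y$ on those of size $h'$. The entries of $x$ sum to $1$, and $Z$ equals $1$ on every pair of types of size $h$. So $x^{\top}Zx=1$ and $x^{\top}Zy=r-\alpha-1=q(1-\gamma)$. Moreover $y\ge\gamma\beta$ entrywise by \eqref{eq:T1}, so $y^{\top}Zy\ge\gamma^2q$. Therefore
\[
r=(x+y)^{\top}Z(x+y)\ge1+2q(1-\gamma)+q\gamma^2=r+q(1-\gamma)^2>r,
\]
a contradiction.
\end{proof}

By Claim~\ref{cl:net}, for each $i$ every profile has exactly one member $j$ with $Z_{ij}=1$. So $Z_{ij}=Z_{il}=1$ implies $Y_{jl}=0$. Hence $Z$ is the matrix of an equivalence relation, and every profile has one member in each class. The sizes can differ only if $r=2$, and then the two members of each profile have different sizes, the same two for all profiles.
\end{proof}

\section{Proof of Theorem~\ref{thm:geom}}\label{sec:geom}

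We begin in a setting that also covers the needs of Section~\ref{sec:main}. A \emph{line system} is a sequence of co-edge-regular graphs, with $\mu$ fixed and $k\to\infty$, each equipped with a set of cliques called \emph{lines}, such that the following hold. We refer to vertices as \emph{points}.
\begin{enumerate}
\item[(L1)] Every line has $\Theta(k)$ points. Every point is on at least two lines and on $O(1)$ lines.
\item[(L2)] A point has $O(1)$ neighbors on any line not through it. In particular, two lines share $O(1)$ points.
\item[(L3)] A point shares a line with all but $o(k)$ of its neighbors.
\end{enumerate}
Every line meets at least a constant times $k$ other lines, and $n\le k^2+1$. So there are $\Theta(k^2)$ points and $\Theta(k)$ lines. We often use the fact that a set of $o(k)$ lines covers only $o(k)$ points of any other line.

Let $N$ be the point-line incidence matrix. Let $W_{LM}=|L\cap M|$ for distinct lines $L,M$, with $W_{LL}=0$, and put
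\[
\langle u,v\rangle=(NWN^{\top})_{uv}=\sum_{L\ni u}\sum_{M\ni v}W_{LM}.
\]
Let $S$ be obtained from $A-NN^{\top}$ by setting the diagonal to $0$. So $S$ is supported on the edges that do not lie on exactly one line, and we call the ends of such an edge \emph{$S$-neighbors}. The entries of $S$ are bounded, and every point has $o(k)$ $S$-neighbors. For $u\notin M$, let $d(u,M)=\sum_{w\in M}S_{uw}$. This number is bounded, and for fixed $u$ it is non-zero for only $o(k)$ lines $M$.

For distinct non-adjacent $u$ and $v$, expanding $(A^2)_{uv}$ gives
\begin{equation}\label{eq:mu}
\mu=\langle u,v\rangle+\sum_{M\ni v}d(u,M)+\sum_{L\ni u}d(v,L)+(S^2)_{uv}.
\end{equation}
Fix $u$. Only $o(k^2)$ paths of length two from $u$ use a pair of $S$-neighbors, so
\begin{equation}\label{eq:generic}
\langle u,v\rangle=\mu\quad\text{for almost all points }v.
\end{equation}
Fix also a line $M$ not through $u$. Almost all $v\in M$ are non-adjacent to $u$ and lie on no other line $M'$ with $d(u,M')\ne0$. Almost all also have $(S^2)_{uv}=0$. Indeed, each of the $o(k)$ $S$-neighbors of $u$ off $M$ has $O(1)$ neighbors on $M$, and each of the $O(1)$ on $M$ has $o(k)$ $S$-neighbors. Hence
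\begin{equation}\label{eq:online}
\mu=\langle u,v\rangle+d(u,M)+\sum_{L\ni u}d(v,L)\quad\text{for almost all }v\in M.
\end{equation}

Choose a constant $c>0$ such that all lines have at least $2ck$ points. Since $\tr W^2=O(k^2)$, only $O(1)$ eigenvalues of $W$ are below $-ck$. As $N^{\top}N-W$ is the diagonal matrix of line sizes,
\begin{equation}\label{eq:gap}
N^{\top}N\text{ has only }O(1)\text{ eigenvalues below }ck,
\end{equation}
counted with multiplicity. Let $\Pi$ be the projection onto the sum of its other eigenspaces. Then $\Pi=BN$ for a matrix $B$ of operator norm at most $(ck)^{-1/2}$, and \eqref{eq:generic} gives
\[
\|\Pi W\Pi-\mu BJB^{\top}\|_F\le\|NWN^{\top}-\mu J\|_F/(ck)=o(k).
\]
Since $W-\Pi W\Pi$ has bounded rank, Lemma~\ref{lem:rank} applies to $W$. We obtain types for almost all lines, with $(m_i+o(1))k$ lines of type $i$ and $m_i>0$, and a matrix $Y$ of non-negative integers. We write $Y_{LM}$ for the entry of $Y$ at the types of $L$ and $M$. A pair of distinct lines is \emph{exceptional} if one of them has no type or $W_{LM}\ne Y_{LM}$. There are $o(k^2)$ exceptional pairs.

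If all lines through $u$ have types, let $\tau(u)$ count the lines of each type through $u$. We may assume that each vector $\tau$ equals $\tau(u)$ for $(c_\tau+o(1))k^2$ points $u$, with $c_\tau$ constant. The vectors with $c_\tau>0$ are the \emph{profiles}. Only $o(k^4)$ pairs of points $(u,v)$ have $u\in L$ and $v\in M$ with $L=M$ or with $L,M$ exceptional. So \eqref{eq:generic} gives
\begin{equation}\label{eq:profiles}
\tau^{\top}Y\tau'=\mu\quad\text{for all profiles }\tau,\tau'.
\end{equation}

Call a point $u$ \emph{admissible} if no two lines through it form an exceptional pair and $\tau(u)$ is a profile. Almost all points are admissible. Hence, if $\eta\to0$ slowly enough, almost all lines have a type, lie in at most $\eta k$ exceptional pairs, and contain at most $\eta k$ inadmissible points. Call these lines \emph{good}. A point is \emph{good} if it is admissible and all lines through it are good. Almost all points are good, and so are almost all points of each good line.

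\begin{lem}\label{lem:limit}
Suppose that $Y$ is a $0/1$ matrix. Then all good points lie on the same number $r$ of lines, and there are constants $h_i$ such that the good lines of type $i$ have $(h_i+o(1))k$ points. The hypotheses of Lemma~\ref{lem:pattern} hold with $\nu=\sum_\tau c_\tau$, the profile $\tau$ having probability $c_\tau/\nu$.
\end{lem}

\begin{proof}
Distinct lines $L,M$ through a good point have $Y_{LM}=W_{LM}=1$. If that point is on $r$ lines, then \eqref{eq:profiles} gives $r^2-r\le\mu\le r^2$, which determines $r$. For a good line $L$ of type $i$, we have
\[
(r-1)|L|=\sum_MW_{LM}+o(k)=k\sum_jm_jY_{ij}+o(k),
\]
which gives $h_i$. Counting the pairs $(u,L)$ with $u\in L$, and the triples $(u,L,M)$ with $u\in L\cap M$ and $L\ne M$, gives \eqref{eq:T1}. Finally, \eqref{eq:T2} follows from $k=\sum_{L\ni u}|L|+o(k)$ and \eqref{eq:profiles}.
\end{proof}

\begin{lem}\label{lem:local}
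\begin{enumerate}
\item[(i)] If $L$ and $M$ are distinct good lines with $Y_{LM}\ne W_{LM}$, then $|Y_{LM}-W_{LM}|\ge2$, and almost all points of $L$ have an $S$-neighbor on $M$.
\item[(ii)] Suppose that all non-zero entries of $S$ have the same sign. If a good point $u$ has an $S$-neighbor on a good line $M$ not through $u$, then $Y_{LM}-W_{LM}$ is non-zero and has this sign for some line $L$ through $u$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u$ be a good point off a good line $M$. Almost all $v\in M$ are good, are non-adjacent to $u$, and lie on no line other than $M$ that forms an exceptional pair with a line through $u$. For these $v$, \eqref{eq:profiles} gives $\langle u,v\rangle=\mu+\sum_{L\ni u}(W_{LM}-Y_{LM})$. By \eqref{eq:online},
\begin{equation}\label{eq:local}
\sum_{L\ni u}(Y_{LM}-W_{LM})=d(u,M)+\sum_{L\ni u}d(v,L)\quad\text{for almost all }v\in M.
\end{equation}
This proves (ii).

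Now fix $L$ and $M$ as in (i). Almost all $u\in L$ are good and lie on no other line forming an exceptional pair with $M$. For fixed $v$, almost all $u\in L$ lie on no other line $L'$ with $d(v,L')\ne0$. So \eqref{eq:local} becomes $Y_{LM}-W_{LM}=d(u,M)+d(v,L)$ for almost all $(u,v)\in L\times M$. Hence there are integers $x,y$ with $x+y=Y_{LM}-W_{LM}$ such that $d(u,M)=x$ for almost all $u\in L$ and $d(v,L)=y$ for almost all $v\in M$. Summing $S$ over $(L\setminus M)\times(M\setminus L)$ in two ways gives $x|L|=y|M|+o(k)$. So $x$ and $y$ are both non-zero and have the same sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
Suppose that there are counterexamples with $k\to\infty$. Every point is on $O(1)$ lines, which gives (L2) and $\mu=O(1)$. Every point is on at least two lines, as otherwise its closed neighborhood would be a complete component. So a subsequence is a line system in which $S=0$, and $W$ and $Y$ are $0/1$ matrices.

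By Lemma~\ref{lem:local}(i), no pair of good lines is exceptional. By Lemmas~\ref{lem:limit} and~\ref{lem:pattern}, we have $\mu=r^2-s$ with $s\in\{0,1,r\}$. Moreover, the good lines split into a class $\cL_0$, which is empty if $s=r$, and \emph{parallel classes} $\cL_1,\dots,\cL_s$, such that the following hold for good lines and good points.
\begin{enumerate}
\item[(P1)] Two distinct lines are disjoint exactly when they belong to the same parallel class.
\item[(P2)] A point lies on one line of each parallel class and on $r-s$ lines of $\cL_0$.
\end{enumerate}
We extend these properties to all lines and points.

\begin{claim}\label{cl:extend}
The remaining lines can be added to the classes so that, for every line $L$, (P1) holds for almost all pairs containing $L$ and (P2) holds for almost all points of $L$.
\end{claim}

\begin{proof}
For good lines this is automatic. Let $L$ be a line that is not good, and let $\mathcal M$ be the set of good lines disjoint from $L$. For almost all $u\in L$, the other lines through $u$ are all good. Take such a point $u$. Let $e\ge1$ be the number of these lines, and let $e'$ of them be in parallel classes. They meet at $u$, so these $e'$ lines are in different classes and $e'\le s$. Also $e'=e$ if $s=r$.

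Let $v$ be a good point that is not adjacent to $u$ and lies on $f$ lines of $\mathcal M$. Then $\langle u,v\rangle=\mu$ reads $(r-f)+er-e'=r^2-s$, that is,
\[
(r-1-e)r=s-e'-f.
\]
So $f$ has the same value for almost all points $v$, and this value does not depend on $u$. We have $f<r$, because $\Theta(k)$ good lines meet $L$. We also have $0\le s-e'<r$. Hence $e=r-1$ and $e'+f=s$. Since $s\in\{0,1,r\}$, it follows that $f\le1$.

If $f=0$, then $|\mathcal M|=o(k)$, and we add $L$ to $\cL_0$. If $f=1$, then $\mathcal M$ covers almost all points exactly once. So it has $\Theta(k)$ lines, and only $o(k^2)$ pairs of them meet. By (P1), almost all lines of $\mathcal M$ are in one parallel class $\cL_i$. They cover almost all points, so they make up almost all of $\cL_i$. We add $L$ to $\cL_i$. In both cases (P1) holds for almost all pairs containing $L$. If it holds for all pairs of lines through $u$, then $e=r-1$ and $e'+f=s$ give (P2) at $u$.
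\end{proof}

Let $L\ne M$ be any two lines. By Claim~\ref{cl:extend}, we can choose first $u\in L$ and then $v\in M$, distinct and non-adjacent, so that both satisfy (P2), and so that (P1) holds for every pair of a line through $u$ and a line through $v$, except possibly for $(L,M)$. If (P1) failed for $(L,M)$, we would get $\langle u,v\rangle=r^2-s\pm1\ne\mu$. So (P1) holds for all lines.

Next let $u$ be any point. Suppose that it is on $e$ lines, of which $e'$ are in parallel classes, necessarily different ones. Comparing $u$ with a non-adjacent good point gives $er-e'=r^2-s$. As before $0\le s-e'<r$, so $e=r$ and $e'=s$. Thus (P2) holds for all points.

If $s=r$, then $G$ is a grid for $r=2$. For $r\ge3$ it is a Latin square graph, since $n=|\cL_i||\cL_j|$ for all distinct $i,j\ge1$. If $s\le1$, regard the lines of $\cL_0$ as the points of a design and the vertices of $G$ as its blocks. This is a Steiner $2$-design with block size $r-s$. For $s=0$, the graph $G$ is its block graph. For $s=1$, each line of $\cL_1$ meets each line of $\cL_0$ once, so $\cL_1$ is a resolution and $G$ is a resolved Steiner graph. In no case is $G$ a counterexample.
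\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
By Theorem~\ref{thm:YK}, $\mu\le M(t)$, so the constants in Lemma~\ref{lem:cliques} depend only on $t$. That lemma gives $\lambda_{\min}\ge\lambda_{\max}/2\ge k/(2t^2)-O(1)$, and every large clique has at least $\lambda_{\min}-O(1)$ vertices. For large $c_t$, part (iii) of the lemma shows that every edge lies in exactly one large clique. Apply Theorem~\ref{thm:geom} with $\varepsilon=1/(3t^2)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $\lambda_1>\lambda_2$ be the $\lambda$-values of $G$. Let $R_i$ be the spanning subgraph formed by the edges with $\lambda(u,v)=\lambda_i$, and let $A_i$ be its adjacency matrix. Then
\begin{equation}\label{eq:square}
A^2=(k-\mu)I+\mu J+(\lambda_2-\mu)A+(\lambda_1-\lambda_2)A_1.
\end{equation}
So $A_1$ commutes with $A$ and $J$, and each $R_i$ is regular of some valency $k_i\ge1$.

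\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there are counterexamples with $n\to\infty$. Since $n\le k^2+1$, also $k\to\infty$. We first dispose of (IV) and (I).

Suppose that the valency $\bar k$ of $\Gbar$ is at most $(t-1)^2/4+1$. Adjacent vertices of $\Gbar$ have a constant number of common neighbors in $\Gbar$. Non-adjacent ones have $\lambda_1-(n-2-2\bar k)$ or $\lambda_2-(n-2-2\bar k)$. For $n>\bar k^2+1$, one of these two numbers is $0$. So $\Gbar$ is amply regular, and (IV) holds. By Theorem~\ref{thm:YK}, we may therefore assume that $\mu$ is fixed.

Suppose that $\lambda_1=k-1$. Then $R_1$ joins exactly the pairs with equal closed neighborhoods, so $G$ is the $b$-clique extension of a graph $H$, where $b=k_1+1$. This graph is strongly regular: its adjacent and non-adjacent pairs have $(\lambda_2-2b+2)/b$ and $\mu/b$ common neighbors, respectively. As $\mu$ is fixed and $b\le\mu$, for large $k$ it is neither complete multipartite nor a conference graph. So its smallest eigenvalue is an integer, which is at least $-t$ by interlacing. Theorem~\ref{thm:N} gives (I). Hence we may assume that $\lambda_1<k-1$.

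By Lemma~\ref{lem:cliques}, every large clique has order $\lambda_1+O(1)$ or $\lambda_2+O(1)$, and $\lambda_1=\Theta(k)$. We may assume that $\lambda_2=o(k)$ or $\lambda_2=\Theta(k)$.

\medskip\noindent\emph{The case $\lambda_2=o(k)$.}

Take as lines the large cliques of order $\lambda_1+O(1)$. By Lemma~\ref{lem:cliques}(iii), every $R_1$-edge lies on exactly one line, no $R_2$-edge lies on a line, and $k_2=o(k)$. The number of lines through any point is $k/\lambda_1+o(1)$, so it is a constant $r$.

Suppose that $r\ge2$. Then we have a line system in which $S=A_2$, and $W$ and $Y$ are $0/1$ matrices. Since $R_2$ is regular and almost all points are good, some $R_2$-edge $uw$ has two good ends. Let $M$ be a line through $w$. It is good and does not contain $u$. Lemma~\ref{lem:local}(ii) gives a good line $L\ne M$ with $Y_{LM}-W_{LM}=1$, contrary to Lemma~\ref{lem:local}(i).

So $r=1$, and the lines partition the vertex set into cliques of order $k_1+1$. Let $L\ne M$ be lines. For non-adjacent $u\in L$ and $v\in M$,
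\[
\mu=|N(u)\cap M|+|N(v)\cap L|+(A_2^2)_{uv}.
\]
For fixed $u$, the last term is non-zero for at most $k_2\mu=o(k)$ such points $v$. So $|N(u)\cap M|$ is the same for all $u\in L$, and likewise $|N(v)\cap L|$ is the same for all $v\in M$. Since $|L|=|M|$, both equal $\mu/2$. It follows that non-adjacent vertices have no common $R_2$-neighbor.

For distinct $u,v\in L$ we have $\lambda_1=|L|-2+(A_2^2)_{uv}$. For fixed $u$ the last term vanishes for almost all $v\in L$, so it always vanishes. Thus any two $R_2$-neighbors of a vertex are on different lines and are adjacent. Hence $R_2$ is a disjoint union of cliques, each meeting every line exactly once. So $G$ is a grid, which is not square because $\lambda_1\ne\lambda_2$, and (II) holds.

\medskip\noindent\emph{The case $\lambda_2=\Theta(k)$.}

Take all large cliques as lines. They have $\Theta(k)$ points and cover all edges, so they form a line system. If no edge lies on two lines, then Theorem~\ref{thm:geom} applies, and gives (II) or (III) because $G$ is not strongly regular.

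Let $T$ be the graph formed by the edges on more than one line, as well as its adjacency matrix, and write $T(u)$ for the neighborhood of $u$ in $T$. By Lemma~\ref{lem:cliques}, $T$ has bounded degree. We assume that $T\ne0$ and derive a contradiction.

An edge $uv$ of $T$ has $\lambda(u,v)\ge2\lambda_2-O(1)$, so it lies in $R_1$, and $\lambda_1-\lambda_2=\Theta(k)$. Call a line \emph{long} or \emph{short} according as its order is $\lambda_1+O(1)$ or $\lambda_2+O(1)$. By Lemma~\ref{lem:cliques}(iii), an edge of $T$ lies on short lines only, and their number $j\ge2$ is determined by $\lambda_1=j\lambda_2+O(1)$. Hence $S=-(j-1)T$. Every point lies on $k_1/\lambda_1+o(1)$ long lines and on $k_2/\lambda_2+o(1)$ short lines. So these two numbers do not depend on the point, and the second is at least $j$.

\begin{claim}\label{cl:long}
There are no long lines.
\end{claim}

\begin{proof}
Otherwise every point is on a long line. Suppose that an edge $uw$ of $T$ has two good ends. A long line $M$ through $w$ does not contain $u$, and meets every other line in at most one point. Lemma~\ref{lem:local}(ii) gives a good line $L\ne M$ with $0\le Y_{LM}<W_{LM}\le1$, contrary to Lemma~\ref{lem:local}(i).

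So every edge of $T$ has an end that is not good, and $T$ has $o(k^2)$ edges. Then only $o(k^2)$ pairs of lines share two points, so $Y$ is a $0/1$ matrix. By Lemma~\ref{lem:limit}, Lemma~\ref{lem:pattern} applies. But there are two different sizes, and every profile has at least $j\ge2$ members of the smaller one. This contradicts the last statement of Lemma~\ref{lem:pattern}.
\end{proof}

Thus $T=A_1$, and every point lies on the same number $r$ of lines. Put $P=NN^{\top}$ and $D=rI+(j-1)T$, so that $P=A+D$. The matrices $P$, $T$ and $J$ commute.

\begin{claim}\label{cl:const}
For every line $L$, the number $|T(z)\cap L|$ is the same for all $z\in L$.
\end{claim}

\begin{proof}
Let $K$ be the common row sum of $P$. Substituting $A=P-D$ in \eqref{eq:square} gives $PX=XP=F$, where
\begin{align*}
X&=P-2D-(\lambda_2-\mu)I-(\mu/K)J,\\
F&=(k-r\lambda_2)I+(\lambda_1-j\lambda_2)T+\mu(D-I)-D^2.
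\end{align*}
Both $k-r\lambda_2$ and $\lambda_1-j\lambda_2$ are bounded. So $F$ is a symmetric integer matrix with bounded entries and $O(1)$ non-zero entries in each row, and it has bounded operator norm.

We show that $F=0$. Let $U$ be the set of indices of its non-zero rows. The matrix $F$ commutes with $P$ and vanishes on $\ker P$. By \eqref{eq:gap}, $P$ has $O(1)$ non-zero eigenvalues below $ck$. Diagonalizing $F$ and $P$ simultaneously, we get
\[
|U|\le\tr F^2\le O(1)+\tr(F^2P)/(ck)=O(1)+O(|U|/k),
\]
so $|U|=O(1)$. Let $x$ be a column of $F$. Then $Px$ is a column of $PF=FP$, so it is supported on $U$. On the other hand, $Px=\sum_L(\chi_L^{\top}x)\chi_L$, with only $O(1)$ non-zero coefficients. If one of them were non-zero, $Px$ would be non-zero at almost all points of a line. So $Px=0$. As $x$ is in the column space of $P$, we get $x=0$.

Hence $XP=0$, and so $XN=0$. For $z\in L$, write $f(z)=|T(z)\cap L|$. Then $(P\chi_L)_z=r+|L|-1+(j-1)f(z)$ and $(D\chi_L)_z=r+(j-1)f(z)$. So $(X\chi_L)_z=0$ reads
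\[
(j-1)f(z)=|L|-1-r-(\lambda_2-\mu)-\mu|L|/K,
\]
and the right side does not depend on $z$.
\end{proof}

Since $T$ is regular, it has an edge $uw$ with two good ends. As $\lambda_1<k-1$, some neighbor of $w$ is outside the closed neighborhood of $u$. So some line $M$ through $w$ does not contain $u$. By Lemma~\ref{lem:local}, there is a line $L\ne M$ with $W_{LM}>Y_{LM}\ge0$ such that $T(v)\cap M\ne\emptyset$ for almost all $v\in L$.

Choose $z\in L\cap M$. For all but $O(1)$ points $v\in L$, we have $P_{yv}=1$ for every $y\in T(z)\cap L$ and $P_{yv}=0$ for every $y\in T(z)\setminus L$. Hence, for almost all $v\in L$,
\[
|T(z)\cap L|=(TP)_{zv}=(PT)_{zv}=\sum_{L'\ni z}|T(v)\cap L'|\ge|T(v)\cap L|+1.
\]
This contradicts Claim~\ref{cl:const}, and Theorem~\ref{thm:main} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:four}]
The condition on $k$ excludes (IV). In (I), the eigenvalues are $-1$ and the numbers $b(\theta+1)-1$, where $\theta$ runs over the three eigenvalues of the strongly regular graph, none of which is $-1$. In (II), they are $p+q-2$, $p-2$, $q-2$ and $-2$. For (III), Ge and Koolen~\cite[Section 4]{GK} computed the spectrum. For a $2$-$(m,K,1)$ design, the eigenvalues are $k$, $(m-1)/(K-1)-K-2$, $m/K-K-1$ and $-K-1$. They all occur and are distinct, since $G$ is not complete and so $m>K^2$.
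\end{proof}

\section{Concluding Remarks}\label{sec:remark}

Corollary~\ref{cor:four} has no analogue for three $\lambda$-values. For $h\ge5$, take a cycle of length $2h$ and turn both of its color classes into cliques. The resulting graph is co-edge-regular with parameters $(2h,h+1,4)$, and its $\lambda$-values are $2$, $h-2$ and $h-1$. Its eigenvalues are $h+1$, $h-3$, and $-1+2\cos(\pi i/h)$ for $1\le i\le h-1$. So it has $n/2+1$ distinct eigenvalues, all greater than $-3$.

Family (IV) contains the complement of every large $d$-regular graph of girth at least $5$ with $2\le d\le t-1$. Hence it cannot be replaced by an explicit list, and complements of long cycles show that Corollary~\ref{cor:four} needs a condition on $k$.

The condition in Corollary~\ref{cor:ratio} is best possible up to the additive constant. The $2$-clique extension of the $q\times q$ grid has smallest eigenvalue $-3$ and $\lambda$-values $2q-2$ and $4q-4$.

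Our proofs pass to limits and give no explicit value of $n_t$, which is also not explicit in~\cite{O}. The growth of $n_t$ as a function of $t$ remains open.

\begin{thebibliography}{99}

\bibitem{BL} R. C. Bose and R. Laskar, A characterization of tetrahedral graphs, \emph{J. Combin. Theory} 3 (1967), 366--385.

\bibitem{BH} A. E. Brouwer and W. H. Haemers, \emph{Spectra of Graphs}, Springer, New York, 2012.

\bibitem{BvM} A. E. Brouwer and H. Van Maldeghem, \emph{Strongly Regular Graphs}, Cambridge University Press, 2022.

\bibitem{vD} E. R. van Dam, Three-class association schemes, \emph{J. Algebraic Combin.} 10 (1999), 69--107.

\bibitem{vDGK} E. R. van Dam, H.-J. Ge and J. H. Koolen, Co-edge-regular graphs with four eigenvalues and unbounded coherent rank, arXiv:2606.19981.

\bibitem{GK} H.-J. Ge and J. H. Koolen, On co-edge-regular graphs with 4 distinct eigenvalues, \emph{Electron. J. Combin.} 32(3) (2025), P3.55.

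\bibitem{Go} F. Goldberg, On quasi-strongly regular graphs, \emph{Linear Multilinear Algebra} 54 (2006), 437--451.

\bibitem{HT} W. H. Haemers and V. D. Tonchev, Spreads in strongly regular graphs, \emph{Des. Codes Cryptogr.} 8 (1996), 145--157.

\bibitem{KGYY} J. H. Koolen, B. Gebremichel, J. Y. Yang and Q. Yang, Sesqui-regular graphs with fixed smallest eigenvalue, arXiv:1904.01274.

\bibitem{KS} R. Krauthgamer and O. Sasson, Property testing of data dimensionality, in \emph{Proc. 14th ACM--SIAM Symposium on Discrete Algorithms} (2003), 18--27.

\bibitem{N} A. Neumaier, Strongly regular graphs with smallest eigenvalue $-m$, \emph{Arch. Math.} 33 (1979), 392--400.

\bibitem{O} S. O, Co-edge-regular graphs with two $\lambda$-values and four distinct eigenvalues, arXiv:2611.21664.

\bibitem{TKX} Y.-Y. Tan, J. H. Koolen and Z.-J. Xia, A spectral characterization of the $s$-clique extension of the triangular graphs, \emph{Discuss. Math. Graph Theory} 40 (2020), 663--676.

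\bibitem{YK} J. Y. Yang and J. H. Koolen, On the order of regular graphs with fixed second largest eigenvalue, \emph{Linear Algebra Appl.} 610 (2021), 29--39; arXiv:1809.01888.

\end{thebibliography}

\end{document}
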